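\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\inv}{^{-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\Ff}{\mathrm{F}_4}
\newcommand{\Es}{\mathrm{E}_6}
\newcommand{\Df}{\mathrm{D}_4}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\gGm}{\mathbf{G}_m}
\DeclareMathOperator{\gPGL}{\mathbf{PGL}}
\DeclareMathOperator{\gAut}{\mathbf{Aut}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SSym}{Sym}
\DeclareMathOperator{\ed}{ed}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

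\title[Essential dimension of $\Ff$ and $\Es$]{Albert algebras with six
parameters and the essential dimension of $\Ff$ and $\Es$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Every Albert algebra, over a field of any characteristic, is defined
  by at most six independent parameters, and every cubic form of
  type~$\Es$ by at most five. In characteristic different from $2$
  and~$3$, the essential dimension of the split group of type~$\Ff$ is
  therefore $5$ or~$6$, and that of the split simply connected group of
  type~$\Es$ is $4$ or~$5$. The previous upper bounds were $7$ and~$8$.
  In the same characteristics, simply connected trialitarian groups
  with trivial Tits algebras are defined by at most five parameters.
\end{abstract}

\maketitle

\section{Introduction}

Trialitarian automorphisms of groups of type $\Df$ come in two types,
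attached to octonion algebras and, in characteristic different
from~$3$, to algebras of degree~$3$, see~\cite{CKT}. Both types yield
Albert algebras: a symmetric composition and a cubic \'etale algebra
give a twisted composition, to which Springer's construction applies
\cite[\S\S36, 38]{KMRT}. A general Albert algebra combines a $2$-primary
part, of octonion nature, with a $3$-primary part. Our goal is to count
the parameters needed to describe both at once.

The count is made precise by essential dimension \cite{Rei00}. Fix a
field~$k$. The \emph{essential dimension} of a class of objects defined
over field extensions $F/k$ is the least integer $d$ such that every
object descends to a subfield of transcendence degree at most $d$
over~$k$. For an algebraic group $G$, we write $\ed(G)$ for the
essential dimension of $G$-torsors. Let $\Ff$ and $\Es$ denote the split
simply connected groups of these types. Torsors under $\Ff$ correspond
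to Albert algebras, and torsors under $\Es$ to the nonzero scalar
multiples of their cubic norms. We prove that, for every field~$k$,
\begin{equation}
  \label{eq:main}
  \ed(\Ff)\le 6\qquad\text{and}\qquad \ed(\Es)\le 5,
\end{equation}
see Theorems~\ref{thm:F4} and~\ref{thm:E6}. The parameters can be taken
algebraically independent: we construct versal families over rational
varieties of dimension $6$ and~$5$. The method also applies to
trialitarian groups with trivial Tits algebras (Theorem~\ref{thm:D4}).

The model for our argument is the case of octonion algebras, which are
built by three doublings, each of which costs one parameter. An Albert
algebra is built in two steps from a cubic \'etale algebra~$L$. The
first step produces an algebra of degree~$3$ with unitary involution
containing~$L$. We show that this costs three parameters, $L$ included.
The second step is the Tits construction. If $L$ is chosen to contain
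the element that governs this step, then it costs three more parameters
for the Albert algebra, but only two more for the multiples of its norm.

The exact value of $\ed(G)$ is not known for any exceptional group other
than~$\mathrm{G}_2$; see \cite{Rei10} for a discussion of the problem.
When $\charac k\ne2,3$, cohomological invariants give $\ed(\Ff)\ge5$ and
$\ed(\Es)\ge4$ \cite{GMS,Gar09}. The best previous upper bounds in these
characteristics, $7$ and~$8$, are due to MacDonald~\cite{Mac14}. In
characteristic $2$ and~$3$ only the much larger bounds of Garibaldi and
Guralnick~\cite{GG16} appear to have been available. The idea of
reducing the structure group and then passing to the projective space of
a generically free representation is already in \cite{Mac14}, and the
action of the normalizer of a torus on its root spaces is used in
\cite{Lem04} and~\cite{GG16}. The formulas of Section~\ref{sec:Tits} are
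classical. What is new is the choice of $L$ and the resulting count.

We do not determine the exact values. In characteristic different from
$2$ and~$3$, the inequalities \eqref{eq:main} leave two possibilities
for each group, and we do not know which one occurs.

\medskip

Throughout, $F$ is an extension of $k$ with separable closure~$F_s$. We
assume $F$ infinite, since objects over finite fields need no parameter.
The characteristic is arbitrary, except in Sections~\ref{sec:D4}
and~\ref{sec:lower}.

\section{The Tits construction}
\label{sec:Tits}

We view Albert algebras as cubic norm structures, see \cite[\S38]{KMRT}
and~\cite{GPR}. An Albert algebra $J$ is determined by its norm $N_J$ and
its unit: a linear bijection that preserves both is an isomorphism. The
set $H^1(F,\Ff)$ classifies Albert algebras over~$F$.

Let $K$ be a quadratic \'etale $F$-algebra, possibly split, with
conjugation $x\mapsto\overline x$, and let $K^1$ be its group of elements
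of norm~$1$. Let $B$ be an Azumaya $K$-algebra of degree~$3$ with a
unitary involution $\tau$ fixing~$F$. We write $\SSym(B,\tau)$ for the
$F$-vector space of symmetric elements.

\begin{defn}
  A pair $(u,\mu)\in\SSym(B,\tau)\times K$ is \emph{admissible} if
  \[
  \Nrd(u)=\mu\overline\mu\ne0.
  \]
  The \emph{Tits construction} $J(B,\tau,u,\mu)$ attached to an
  admissible pair is the vector space $\SSym(B,\tau)\oplus B$ with unit
  $(1,0)$ and norm
  \begin{equation}
    \label{eq:norm}
    N(a,b)=\Nrd(a)+T_{K/F}\bigl(\mu\Nrd(b)\bigr)-\Trd\bigl(abu\tau(b)\bigr).
  \end{equation}
\end{defn}

When $K$ is split, this is the first Tits construction. The following
result is due to Tits, McCrimmon, and Petersson--Racine; see
\cite{PR86}, \cite{GPR}, and, for $\charac F\neq2$, \cite[\S39]{KMRT}.

\begin{thm}
  \label{thm:Tits}
  Every $J(B,\tau,u,\mu)$ is an Albert algebra, and every Albert algebra
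  over $F$ is isomorphic to one of this form.
\end{thm}

We use two changes of variables.

\begin{lemma}
  \label{lem:change}
  Let $(u,\mu)$ be admissible and let $J=J(B,\tau,u,\mu)$.
  \begin{enumerate}
  \item For $w\in B^\times$, the map $(a,b)\mapsto(a,bw)$ is an
    isomorphism
    \[
    J\bigl(B,\tau,wu\tau(w),\mu\Nrd(w)\bigr)\to J.
    \]
  \item Let $\tau'=\Int(u)\circ\tau$ and
    $J'=J(B,\tau',1,\overline\mu/\mu)$. The map $(a,b)\mapsto(ua,\mu b)$
    is a linear bijection $J\to J'$, and
    \[
    N_{J'}(ua,\mu b)=\Nrd(u)\,N_J(a,b).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (1) is read off from \eqref{eq:norm}. For (2), observe that
  $\SSym(B,\tau')=u\SSym(B,\tau)$ and $\tau'(b)u=u\tau(b)$. With
  $c=\Nrd(u)=\mu\overline\mu$, we have
  \begin{align*}
    \Nrd(ua)&=c\Nrd(a),\\
    (\overline\mu/\mu)\Nrd(\mu b)&=c\,\mu\Nrd(b),\\
    \Trd\bigl(ua\,\mu b\,\tau'(\mu b)\bigr)&=c\Trd\bigl(ab\tau'(b)u\bigr)
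    =c\Trd\bigl(abu\tau(b)\bigr).
  \end{align*}
  The claim follows from \eqref{eq:norm}.
\end{proof}

The admissibility condition can be eliminated as follows.

\begin{prop}
  \label{prop:line}
  Let $\xi\subset\SSym(B,\tau)$ be a line spanned by an invertible
  element, and let $\rho\in K^1$. There is an admissible pair $(u,\mu)$
  such that $u\in\xi$ and $\mu/\overline\mu=\rho$. Up to isomorphism,
  $J(B,\tau,u,\mu)$ does not depend on the choice of this pair.
\end{prop}

\begin{proof}
  Let $u_0$ span $\xi$. By Hilbert's Theorem~90, there is
  $\mu_0\in K^\times$ with $\mu_0/\overline{\mu_0}=\rho$. For
  $c=\Nrd(u_0)(\mu_0\overline{\mu_0})\inv$, the pair $(cu_0,c^2\mu_0)$ is
  admissible.

  If $(u,\mu)$ is one solution, any other has the form
  $(\alpha u,\beta\mu)$ with $\alpha$, $\beta\in F^\times$ and
  $\alpha^3=\beta^2$. Then $t=\beta/\alpha$ satisfies $t^2=\alpha$ and
  $t^3=\beta$, and we apply Lemma~\ref{lem:change}(1) with $w=t$.
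\end{proof}

We write $J[B,\tau,\xi,\rho]$ for the Albert algebra of
Proposition~\ref{prop:line}. Its formation commutes with scalar
extension.

\begin{lemma}
  \label{lem:generic}
  For every invertible $u\in\SSym(B,\tau)$, the elements $wu\tau(w)$ with
  $w\in B^\times$ are Zariski-dense in $\SSym(B,\tau)$.
\end{lemma}

\begin{proof}
  Over $F_s$ we may identify $B$ with $M_3\times M_3^{\mathrm{op}}$, with
  the exchange involution. The morphism $w\mapsto wu\tau(w)$ becomes
  $(w_1,w_2)\mapsto w_1uw_2$, hence it is dominant. Since $F$ is
  infinite, the rational points of $B$ are dense.
\end{proof}

\section{Unitary involutions with a cubic subalgebra}
\label{sec:triples}

Let $B_0=M_3(k)\times M_3(k)$, with the involution
$\tau_0(x,y)=(y^t,x^t)$ and center $K_0=k\times k$. We identify
$\SSym(B_0,\tau_0)$ with $M_3(k)$ by the first projection. Then
\[
\SSym(B_0,\tau_0)=L_0\oplus V,
\]
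where $L_0$ is the algebra of diagonal matrices and $V$ is the
$6$-dimensional space of matrices with zero diagonal.

\begin{defn}
  A \emph{triple} over $F$ consists of an algebra with unitary
  involution $(B,\tau)$ as in Section~\ref{sec:Tits} and an $F$-subalgebra
  $L$ of $B$ contained in $\SSym(B,\tau)$, such that $(B,\tau,L)$ and
  $(B_0,\tau_0,L_0)$ become isomorphic over~$F_s$.
\end{defn}

If the reduced characteristic polynomial of $u\in\SSym(B,\tau)$ is
separable, then $u$ is diagonalizable over $F_s$ with distinct
eigenvalues, so $(B,\tau,F[u])$ is a triple. In particular, every
$(B,\tau)$ is part of a triple.

The automorphism group of $(B_0,\tau_0)$ is
$\gPGL_3\rtimes\langle\iota\rangle$, where $\iota(x,y)=(y,x)$. On
$M_3(k)$, the group $\gPGL_3$ acts by conjugation and $\iota$ acts by
transposition. The stabilizer of $L_0$ is the smooth group
\[
\gN=\gT\rtimes\Sigma,\qquad \Sigma=\Sym_3\times\langle\iota\rangle,
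\]
where $\gT$ is the diagonal torus of $\gPGL_3$ and $\Sym_3$ acts through
permutation matrices. By Galois descent, triples over $F$ correspond to
$\gN$-torsors over~$F$. The space $V$ is a representation of~$\gN$. Its
twist by the torsor of a triple $(B,\tau,L)$ is the orthogonal
complement $L^\perp$ of $L$ in $\SSym(B,\tau)$ for the trace form.

For $x=(x_{ij})\in V$ with all off-diagonal entries nonzero, let
\[
p_1=x_{23}x_{32},\quad p_2=x_{13}x_{31},\quad p_3=x_{12}x_{21},\qquad
r=\frac{x_{12}x_{23}x_{31}}{x_{21}x_{32}x_{13}}.
\]
Let $U\subset\PP(V)$ be the set of points $[x]$ with nonzero coordinates
such that $r\ne r\inv$ and such that $[p_1:p_2:p_3]\in\PP^2$ has trivial
stabilizer in~$\Sym_3$. It is a dense open subset, stable under~$\gN$.

\begin{prop}
  \label{prop:torsor}
  There is an $\gN$-torsor $U\to Y$, where $Y$ is a $k$-rational variety
  of dimension~$3$.
\end{prop}

\begin{proof}
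  The points of $\PP(V)$ with nonzero coordinates form a torus $U_0$ of
  dimension~$5$, on which $\gT$ acts through a homomorphism $\gT\to U_0$.
  Suppose that a point $(t_1:t_2:t_3)$ of $\gT$, with values in any
  $k$-algebra, is in the kernel. Then the quotients $t_i/t_j$ for
  $i\ne j$ are all equal to the same unit~$c$. The relation
  $(t_1/t_2)(t_2/t_3)=t_1/t_3$ gives $c=1$. Thus $\gT$ is a subtorus
  of~$U_0$, and $U_0\to U_0/\gT$ is a $\gT$-torsor.

  The group of $\gT$-invariant Laurent monomials in the $x_{ij}$ is freely
  generated by $p_1$, $p_2$, $p_3$ and $X=x_{12}x_{23}x_{31}$. In a
  monomial of degree~$0$ the exponent of $X$ is even, and
  $X^2=rp_1p_2p_3$. Therefore $p_1/p_3$, $p_2/p_3$ and $r$ are coordinates
  on the torus $U_0/\gT$.

  A permutation in $\Sym_3$ permutes the $p_i$, and inverts $r$ if it is
  odd, while $\iota$ fixes the $p_i$ and inverts~$r$. Hence $\Sigma$ acts
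  on $U_0/\gT$ as the direct product of $\Sym_3$, acting on
  $[p_1:p_2:p_3]$, and of a group of order~$2$ inverting~$r$. By the
  definition of $U$, this action is free on the quasi-affine variety
  $U/\gT$. Let $Y$ be the quotient. Then $U\to Y$ is an $\gN$-torsor, and
  \[
  k(Y)=k\bigl(e_2/e_1^2,\;e_3/e_1^3,\;r+r\inv\bigr),
  \]
  where $e_1$, $e_2$, $e_3$ are the elementary symmetric functions of the
  $p_i$.
\end{proof}

The fiber of $U\to Y$ at a point $y\in Y(F)$ defines a triple
$(B_y,\tau_y,L_y)$ over~$F$. Let $K_y$ be the center of~$B_y$. This triple
is defined over the residue field $k(y)\subset F$ of~$y$, whose
transcendence degree over $k$ is at most~$3$. The inclusion of the fiber
in $\PP(V)$ is equivariant, hence it defines a line
$\lambda_y\subset L_y^\perp$, also defined over~$k(y)$.

For a triple $(B,\tau,L)$, we call a line in $L^\perp$ \emph{general} if
it lies in the twist of $U$, which is a dense open subset of
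$\PP(L^\perp)$.

\begin{cor}
  \label{cor:triples}
  Let $(B,\tau,L)$ be a triple over $F$. For every general line
  $\lambda\subset L^\perp$, there are a point $y\in Y(F)$ and an
  isomorphism $(B,\tau,L)\simeq(B_y,\tau_y,L_y)$ that maps $\lambda$
  to~$\lambda_y$. The points $y$ so obtained are dense in~$Y_F$.
\end{cor}

\begin{proof}
  Let $E$ be the $\gN$-torsor of the triple. A rational point of the twist
  of $U$ by $E$ is an equivariant morphism $E\to U_F$. It induces a point
  $y\in Y(F)$ and an isomorphism from $E$ onto the fiber at~$y$. This
  proves the first claim. The twist of $U$ maps onto $Y_F$, and its
  rational points are dense because it is open in a projective space over
  an infinite field. This proves the second claim.
\end{proof}

\section{Albert algebras}
\label{sec:F4}

For a cubic \'etale algebra $L$, let $\PP(L)^\times\subset\PP(L)$ be the
open set of lines spanned by invertible elements. For a quadratic \'etale
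algebra $K$, let $\gK^1$ be the torus whose group of rational points
is~$K^1$. The group $\gN$ acts on $\PP(L_0)^\times$ and on $\gK_0^1$
through~$\Sigma$. Define
\[
Z=\bigl(U/\gT\times\PP(L_0)^\times\times\gK_0^1\bigr)/\Sigma.
\]
This variety is smooth over $Y$, with fiber $\PP(L_y)^\times\times\gK_y^1$
at~$y$. The generic fiber is rational of dimension~$3$, since tori of
dimension~$1$ are rational. By Proposition~\ref{prop:torsor}, the variety
$Z$ is therefore $k$-rational of dimension~$6$.

A point $z\in Z(F)$ consists of a point $y\in Y(F)$, a line
$\xi\in\PP(L_y)^\times(F)$ and an element $\rho\in K_y^1$. We attach to it
the Albert algebra
\[
J_z=J[B_y,\tau_y,\xi,\rho].
\]

\begin{thm}
  \label{thm:F4}
  For every Albert algebra $J$ over $F$, the points $z\in Z(F)$ such that
  $J\simeq J_z$ are dense in~$Z_F$. In particular, $\ed(\Ff)\le6$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:Tits}, we may assume $J=J(B,\tau,u,\mu)$. By
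  Lemmas~\ref{lem:change}(1) and~\ref{lem:generic}, we may also assume that
  the reduced characteristic polynomial of $u$ is separable. Let $L=F[u]$
  and $\rho=\mu/\overline\mu$. Then $(B,\tau,L)$ is a triple, the line
  $Fu$ lies in~$L$, and
  \[
  J\simeq J[B,\tau,Fu,\rho].
  \]
  By Corollary~\ref{cor:triples}, the triple is isomorphic to
  $(B_y,\tau_y,L_y)$ for a dense set of points $y\in Y(F)$. Above each of
  them we get a point $z\in Z(F)$ with $J\simeq J_z$.

  To prove density, apply Lemma~\ref{lem:change}(1) with $w$ in the
  commutative subalgebra $LK\subset B$. This replaces $(Fu,\rho)$ by
  \[
  \Bigl(Fuw\tau(w),\ \rho\cdot\Nrd(w)/\overline{\Nrd(w)}\Bigr).
  \]
  Over an algebraic closure, $w$ is a pair $(w_1,w_2)$ of invertible
  diagonal matrices, and the two factors are $w_1w_2$ and
  $\det w_1/\det w_2$. They can be prescribed independently. As the
  rational points of $LK$ are dense, the points $z$ with $J\simeq J_z$ are
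  dense in the fiber of $Z$ at each of the points $y$ above. Since $Z\to Y$
  is open, they are dense in~$Z_F$.

  Finally, $B_y$, $\tau_y$, $\xi$ and $\rho$ are defined over the residue
  field $k(z)\subset F$. By Proposition~\ref{prop:line}, so is $J_z$. The
  transcendence degree of $k(z)$ over $k$ is at most $\dim Z=6$.
\end{proof}

\begin{cor}
  \label{cor:versal}
  There is a versal Albert algebra over the rational function field
  $k(t_1,\dots,t_6)$.
\end{cor}

\begin{proof}
  Take the algebra attached to the generic point of~$Z$. The admissible
  pair that defines it extends over a dense open subset of~$Z$, which
  gives a family of Albert algebras with fibers~$J_z$. By
  Theorem~\ref{thm:F4}, every Albert algebra over an infinite extension of
  $k$ occurs as a fiber over every dense open subset of the base.
\end{proof}

\section{Cubic forms of type $\Es$}
\label{sec:E6}

A cubic form over $F$ is \emph{of type $\Es$} if it becomes isometric over
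$F_s$ to the norm of the split Albert algebra. The isometry group of this
norm is $\Es$, see \cite[\S7.3]{SV} and~\cite{GPR}. Hence $H^1(F,\Es)$
classifies the forms of type~$\Es$.

These are the forms $\alpha N_J$, where $\alpha\in F^\times$ and $J$ is an
Albert algebra. Indeed, the split norm is isometric to all its nonzero
multiples, so $\alpha N_J$ is of type~$\Es$. Conversely, let $f$ be of
type $\Es$ and choose a vector $e$ with $\alpha=f(e)\ne0$. Over $F_s$, the
pair $(\alpha\inv f,e)$ is the norm and the unit of an isotope of the split
Albert algebra. As an Albert algebra is determined by its norm and unit,
this isotope descends to~$F$.

Define
\[
Z'=\bigl(U/\gT\times\gK_0^1\bigr)/\Sigma\times\gGm.
\]
As in Section~\ref{sec:F4}, this is a $k$-rational variety; its dimension
is~$5$. A point $z\in Z'(F)$ consists of $y\in Y(F)$, $\nu\in K_y^1$ and
$\alpha\in F^\times$. The pair $(1,\nu)$ is admissible, and we attach to
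$z$ the cubic form
\[
f_z=\alpha N_{J(B_y,\tau_y,1,\nu)}.
\]

\begin{thm}
  \label{thm:E6}
  For every cubic form $f$ of type $\Es$ over $F$, the points $z\in Z'(F)$
  such that $f\simeq f_z$ are dense in~$Z'_F$. In particular,
  $\ed(\Es)\le5$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:Tits}, the form $f$ is a multiple of the norm of a
  Tits construction. By Lemma~\ref{lem:change}(2), we may thus write
  \[
  f\simeq\alpha N_{J(B,\tau,1,\nu)}
  \qquad\text{with $\alpha\in F^\times$ and $\nu\in K^1$.}
  \]
  Complete $(B,\tau)$ to a triple. By Corollary~\ref{cor:triples}, we have
  $(B,\tau)\simeq(B_y,\tau_y)$ for a dense set of points $y\in Y(F)$, and
  above each of them we get a point $z$ with $f\simeq f_z$.

  The isometry class of $f$ does not change if we multiply $\alpha$ by a
  cube. By Lemma~\ref{lem:change}(1), it does not change either if we
  multiply $\nu$ by $w^3$ with $w\in K^1$. The points so obtained are dense
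  in the fiber $\gK_y^1\times\gGm$, and density in $Z'_F$ follows. The form
  $f_z$ is defined over $k(z)$, whose transcendence degree over $k$ is at
  most~$5$.
\end{proof}

Two Albert algebras are isotopic if and only if their norms are similar.
Omitting the parameter $\alpha$ in the proof above, we obtain:

\begin{cor}
  \label{cor:isotopy}
  Every Albert algebra over $F$ is isotopic to an algebra defined over a
  subfield of transcendence degree at most $4$ over~$k$.
\end{cor}

\section{Trialitarian groups}
\label{sec:D4}

In this section $\charac k\ne2,3$. For an Albert algebra $J$ and a cubic
\'etale subalgebra $L\subset J$, let $\gAut(J/L)$ be the group of
automorphisms that fix $L$ pointwise. Since $1\in L$, it is also the group
of isometries of $N_J$ that fix $L$ pointwise. We use two known facts.
\begin{enumerate}
\item[(a)] The groups $\gAut(J/L)$ are exactly the simply connected groups
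  of type $\Df$ with trivial Tits algebras \cite[\S\S38, 44]{KMRT}.
\item[(b)] Every pair $(J,L)$ is isomorphic to a pair
  $\bigl(J(B,\tau,u,\mu),L\bigr)$, where $(B,\tau,L)$ is a triple and $L$
  lies in the first summand $\SSym(B,\tau)$. Indeed, $L$ is contained in a
  $9$-dimensional subalgebra $\SSym(B,\tau)$, and the inclusion of this
  subalgebra extends to an isomorphism from a Tits construction onto~$J$;
  see \cite{GP16} and \cite[\S39]{KMRT}.
\end{enumerate}
By \cite{GP16}, the groups of type ${}^3\Df$ in (a) are those that admit an
outer automorphism over~$F$.

Here $L$ is imposed, so we can no longer arrange $u\in L$. Instead we
change the involution.

\begin{thm}
  \label{thm:D4}
  Every simply connected group of type $\Df$ over $F$ with trivial Tits
  algebras descends to a group of the same kind over a subfield of
  transcendence degree at most $5$ over~$k$.
\end{thm}

\begin{proof}
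  By (a) and (b), the group is $G=\gAut(J/L)$, where $J=J(B,\tau,u,\mu)$
  and $(B,\tau,L)$ is a triple. Let $\rho=\mu/\overline\mu$ and
  $\tau'=\Int(u)\circ\tau$. By Lemma~\ref{lem:change}(2), $G$ is isomorphic
  to the group of isometries of the norm of $J(B,\tau',1,\rho\inv)$ that
  fix the subspace $uL$ pointwise. Thus
  \begin{equation}
    \label{eq:depends}
    \text{$G$ depends only on $B$, $\tau'$, $uL$ and $\rho$.}
  \end{equation}

  Let $\ell\in L$ be the orthogonal projection of $u$ on~$L$. If $\ell$ is
  invertible, define
  \[
  \widetilde\tau=\Int(\ell)\circ\tau,\qquad\widetilde u=u\ell\inv=1+v.
  \]
  Then $(B,\widetilde\tau,L)$ is a triple, $\widetilde u$ is
  $\widetilde\tau$-symmetric, and $v$ is orthogonal to~$L$. Over $F_s$,
  write $u$ as a matrix $(u_{ij})$, with $L$ diagonal. The off-diagonal
  entries of $v$ are the $u_{ij}/u_{jj}$. Hence the conditions that $\ell$
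  be invertible and that $v$ span a general line for $(B,\widetilde\tau,L)$
  define a nonempty open set of elements~$u$. The isomorphisms of
  Lemma~\ref{lem:change}(1) fix $L$, so by Lemma~\ref{lem:generic} we may
  assume from the outset that both conditions hold.

  We have $\Int(\widetilde u)\circ\widetilde\tau=\tau'$ and
  $\widetilde uL=uL$. By \eqref{eq:depends},
  \[
  G\simeq\gAut(\widetilde J/L),\qquad\text{where }
  \widetilde J=J[B,\widetilde\tau,F(1+v),\rho].
  \]
  By Corollary~\ref{cor:triples}, the triple $(B,\widetilde\tau,L)$ and the
  line $Fv$ are defined over a subfield $k(y)$ of transcendence degree at
  most~$3$. One more parameter specifies $v$ on this line, and one more
  specifies the point $\rho$ on the curve~$\gK_y^1$. Therefore
  $(\widetilde J,L)$ is defined over a subfield of transcendence degree at
  most~$5$, and so is~$G$.
\end{proof}

\section{Comparison with the lower bounds}
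\label{sec:lower}

Assume $\charac k\ne2,3$. Essential dimension does not increase when $k$ is
replaced by its algebraic closure. Over an algebraically closed field, a
nonzero normalized cohomological invariant of degree $d$ forces the
essential dimension to be at least~$d$, because extensions of smaller
transcendence degree have cohomological dimension less than~$d$. The group
$\Ff$ has such an invariant of degree~$5$ modulo~$2$ \cite{GMS}, and $\Es$
has one of degree~$4$ modulo~$3$ \cite{Gar09}. Together with
Theorems~\ref{thm:F4} and~\ref{thm:E6}, this gives:

\begin{cor}
  If $\charac k\ne2,3$, then
  \[
  5\le\ed(\Ff)\le6\qquad\text{and}\qquad4\le\ed(\Es)\le5.
  \]
\end{cor}

Each of these lower bounds comes from a single prime, whereas the families
of Sections~\ref{sec:F4} and~\ref{sec:E6} account for the primes $2$
and~$3$ simultaneously. Whether the remaining parameter can be removed is
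left open.

\end{document}
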